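\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\makeatletter\let\c@equation=\c@theorem\makeatother

\newcommand{\co}{\colon\thinspace}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\cC}{\mathcal C}
\newcommand{\bT}{\mathbb T}

\begin{document}

\title{Unrolling the cyclic bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schlichtkrull's theorem on the homotopy fixed points of the cyclic bar construction under the circle action and the Frobenius maps. The equivalence is given by a single formula, and no system of coherent homotopies is needed.
\end{abstract}

\maketitle

\section{Introduction}
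Let $\cC$ be a small topological category. Its cyclic bar construction $B^{\cy}(\cC)$ carries an action of the circle group $\bT$, a Frobenius operator $F_r$ for each $r$ in the multiplicative monoid $N$ of positive integers, and a projection
\[
\pi\co B^{\cy}(\cC)\to B(\cC)
\]
to the classifying space. Schlichtkrull \cite{Sch} builds the cyclotomic trace of B\"okstedt, Hsiang and Madsen \cite{BHM} on a calculation of the homotopy fixed points of this structure. Our aim is to simplify that calculation.

\subsection{The homotopy fixed point theorem}
We keep the conventions of \cite[Section 2]{Sch}. Spaces are compactly generated weak Hausdorff. A topological category is a category enriched in spaces whose identity morphisms are non-degenerate base points, and it is \emph{groupoid-like} if $\pi_0\cC$ is a groupoid. We write $M=N\ltimes\bT$ for the monoid with product $(r,z)(s,w)=(rs,z^sw)$.

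\begin{maintheorem}[{\cite[Theorem 1]{Sch}}]\label{main}
For every small topological category $\cC$, the circle action and the Frobenius operators define an action of $N\ltimes\bT$ on $B^{\cy}(\cC)$, and there is a map
\[
\Theta\co B^{\cy}(\cC)^{h(N\ltimes\bT)}\to\Map(BN,B(\cC)),
\]
natural in $\cC$. When $\cC$ is groupoid-like, $\Theta$ is a weak homotopy equivalence.
\end{maintheorem}

The difficulty is that $\pi F_r\neq\pi$. A point $x$ of $B^{\cy}(\cC)$ is a string of morphisms placed on a circle of length $1$. The projection $\pi(x)$ reads this string once, whereas $\pi(F_rx)$ reads it $r$ times. We therefore let the amount that is read be a variable. Unroll the string onto the half-line, and let $\omega(x)(\ell)\in B(\cC)$ be the part lying over $[0,\ell]$, rescaled to length $1$. Then
\[
\omega(F_rx)(\ell)=\omega(x)(r\ell)
\]
holds strictly. To cancel the factor $r$, take a positive function $\lambda$ on $EN$ with $\lambda(re)=r\lambda(e)$. For a homotopy fixed point $\alpha\co EM\to B^{\cy}(\cC)$ we set
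\begin{equation}\label{theta}
\Theta(\alpha)[e]=\omega(\alpha(e))\bigl(1/\lambda(e)\bigr),\qquad e\in EN\subset EM.
\end{equation}
Shapiro's lemma then reduces Theorem \ref{main} to the classical, non-equivariant comparison of $B^{\cy}(\cC)$ with the free loop space of $B(\cC)$.

\subsection{Relation to earlier work}
The proof in \cite{Sch} rests on the same classical comparison. It first separates the actions of $\bT$ and $N$ by a dual form of Thomason's homotopy colimit theorem (Sections 2.3--2.4). It then introduces a cubical model of $EN$ and a second family of Frobenius operators, relates the two families by a cube of homotopies for each finite set of primes, and passes to a limit over these sets (Sections 6.1--6.3). Lemmas \ref{shapiro}, \ref{length} and \ref{unroll} below replace all of these steps.

An $\infty$-categorical form of the calculation, for the free loop space of an $\infty$-groupoid, appears in \cite[Example 5.10]{AFMR}. There the action comes from factorization homology; see also \cite{AMR}. To obtain Theorem \ref{main} that way one needs those foundations, as well as an identification of that action with the point-set action used here.

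Several of our ingredients are borrowed. Actions of this monoid on realizations of epicyclic spaces, a notion due to Goodwillie, are studied in \cite{BFG}. The picture of a realization in terms of labelled intervals and circles is due to Besser, Drinfeld and Grayson; see \cite{Be}, \cite{Dr}. The comparison with the free loop space is due to Goodwillie \cite{G} and Burghelea--Fiedorowicz \cite{BF}. It is usually stated for groups or monoids, so we include the standard argument in the generality we need. Gaining strictness by adding a length parameter is familiar from Moore loops. Our contribution is the use of $\omega$ and $\lambda$ to remove the coherence problem, which we have not seen elsewhere.

\subsection{Variations}
The proof applies unchanged to any submonoid of $N$, such as the powers of a prime, and formula \eqref{theta} commutes with restriction to submonoids. The construction of the cyclotomic trace in \cite[Sections 4.3 and 5.2]{Sch} uses only the statement of Theorem \ref{main}, so it can be carried out with $\Theta$. We do not compare $\Theta$ with the particular map chosen there.

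\subsection*{Organization of the paper}
Section \ref{fixsection} contains two lemmas on homotopy fixed points. In Section \ref{cysection} we describe the action on $B^{\cy}(\cC)$ and construct $\omega$. In Section \ref{loopsection} we recall the comparison with the free loop space and prove Theorem \ref{main}.

\section{Homotopy fixed points}\label{fixsection}
In this section we pass from $M$-actions to $N$-actions, and then from $N$-actions to maps out of $BN$. We regard $N$ and $\bT$ as submonoids of $M$. Every element of $M$ is uniquely a product $r\cdot z$ with $r\in N$ and $z\in\bT$, and $z\cdot r=r\cdot z^r$.

\subsection{Free complexes}
Let $G$ be $N$ or $M$, and let $EG=B(G,G,*)$ be the one-sided bar construction. Its points are written $[g_0,\dots,g_k;t_0,\dots,t_k]$, and $G$ acts by left multiplication on $g_0$. The space $EG$ is contractible, its orbit space is $BG$, and $X^{hG}=\Map_G(EG,X)$ for a left $G$-space $X$.

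A \emph{free $G$-complex} is a $G$-space built from the empty set in a sequence of stages, each of which attaches cells $G\times D^n$ along $G\times S^{n-1}$. The skeletal filtration shows that $EG$ is one, because $G$ is a CW complex with the unit as a $0$-cell. We use the homotopy invariance of homotopy limits in the following standard form.
\begin{itemize}
\item[$(*)$] If $E$ is a free $G$-complex and a $G$-map $X\to X'$ is a weak homotopy equivalence of underlying spaces, then so is $\Map_G(E,X)\to\Map_G(E,X')$.
\end{itemize}
Indeed, $\Map_G(E,X)$ is the limit of a tower whose maps are pulled back from products of the fibrations $\Map(D^n,X)\to\Map(S^{n-1},X)$.

\subsection{Shapiro's lemma}
The first lemma removes the circle from the problem.

\begin{lemma}\label{shapiro}
Let $\phi\co X\to Z$ be an $N$-map from an $M$-space to an $N$-space. Suppose that
\[
\phi^\sharp\co X\to\Map(\bT,Z),\qquad \phi^\sharp(x)(z)=\phi(zx),
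\]
is a weak homotopy equivalence. Then so is the map $X^{hM}\to Z^{hN}$ that takes $\alpha$ to $\phi\circ\alpha|_{EN}$.
\end{lemma}

\begin{proof}
As a left $N$-space, $M$ is $N\times\bT$. Hence $\Map(\bT,Z)$ is the coinduced space $\Map_N(M,Z)$, on which $M$ acts by $(mg)(m')=g(m'm)$. In these terms $\phi^\sharp(x)(m)=\phi(mx)$, so $\phi^\sharp$ is an $M$-map. By $(*)$ and adjunction, composition with $\phi$ is a weak homotopy equivalence
\[
\Map_M(EM,X)\to\Map_M(EM,\Map_N(M,Z))\cong\Map_N(EM,Z).
\]
It remains to see that the inclusion $i\co EN\to EM$ is an $N$-homotopy equivalence. The projection $M\to N$ induces an $N$-equivariant retraction $q\co EM\to EN$. Since $M=N\times\bT$, the free $M$-complex $EM$ is also a free $N$-complex. Applying $(*)$ to $EM\to *$ shows that $\Map_N(EM,EM)$ is path connected, so $iq$ is $N$-homotopic to the identity.
\end{proof}

\subsection{The length parameter}
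For a space $Y$, define an $N$-space by
\[
P(Y)=\Map((0,\infty),Y),\qquad (r\gamma)(\ell)=\gamma(r\ell).
\]
Since $(0,\infty)$ is contractible, the inclusion $Y\to P(Y)$ of the constant functions and the evaluation $P(Y)\to Y$ at $1$ are homotopy equivalences. Let $\lambda\co EN\to(0,\infty)$ be the map which sends the vertex $r\in N$ to the number $r$ and is affine on each simplex:
\[
\lambda[r_0,\dots,r_k;t_0,\dots,t_k]=\sum_{i=0}^k t_i\,r_0r_1\cdots r_i.
\]
It satisfies $\lambda(re)=r\lambda(e)$. We write $[e]$ for the image in $BN$ of a point $e\in EN$.

\begin{lemma}\label{length}
The formula $\rho(\beta)[e]=\beta(e)(1/\lambda(e))$ defines a natural weak homotopy equivalence $\rho\co P(Y)^{hN}\to\Map(BN,Y)$.
\end{lemma}

\begin{proof}
The right hand side is continuous in $(\beta,e)$, and it depends only on $\beta$ and $[e]$ because
\[
\beta(re)\Bigl(\frac1{\lambda(re)}\Bigr)=\beta(e)\Bigl(\frac r{r\lambda(e)}\Bigr)=\beta(e)\Bigl(\frac1{\lambda(e)}\Bigr).
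\]
Give $Y$ the trivial action. Then $Y\to P(Y)$ is an $N$-map, and by $(*)$ it induces a weak homotopy equivalence $\Map(BN,Y)=Y^{hN}\to P(Y)^{hN}$. The map $\rho$ is a left inverse of this equivalence.
\end{proof}

\section{The cyclic bar construction}\label{cysection}
In this section $\cC$ is any small topological category. We write out the action on $B^{\cy}(\cC)$ in coordinates and then define the unrolling map.

\subsection{Periodic strings}
A point $[f_1,\dots,f_k;t_0,\dots,t_k]$ of $B(\cC)$ is represented by a string
\[
c_0\xleftarrow{f_1}c_1\xleftarrow{f_2}\dots\xleftarrow{f_k}c_k
\]
in which $c_i$ has weight $t_i\geq0$ and the weights add up to $1$. A point
\[
x=[f_0,\dots,f_k;t_0,\dots,t_k]
\]
of $B^{\cy}(\cC)$ has one more morphism $f_0\co c_0\to c_k$, which closes the string. The projection $\pi$ forgets $f_0$. In both spaces the face and degeneracy identifications are the following two moves.
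\begin{itemize}
\item[(a)] Omit an object of weight zero and compose the two adjacent morphisms. At an end of an open string, discard the one adjacent morphism instead.
\item[(b)] Replace an object $c$ by $c\xleftarrow{\id}c$ and divide its weight between the two copies.
\end{itemize}

Given a representative of $x$, extend $c_i$, $f_i$ and $t_i$ to all $i\geq0$ with period $k+1$. Define \emph{cut points} and intervals by
\[
u_0=0,\qquad u_{i+1}=u_i+t_i,\qquad J_i=[u_i,u_{i+1}].
\]
Thus $u_{i+k+1}=u_i+1$, and we think of $c_i$ as occupying $J_i$. The standard circle action on the realization of a cyclic space moves the origin (see \cite[Section 3]{Dr}):
\begin{equation}\label{rotation}
\varepsilon(u_j)\,x=[f_j,\dots,f_{j+k};t_j,\dots,t_{j+k}],
\end{equation}
where $\varepsilon\co\mathbb R\to\mathbb R/\mathbb Z\cong\bT$ is the exponential map. This describes the whole action, since by (b) any $\theta\geq0$ is a cut point of some representative of $x$. (For the opposite orientation convention, replace $\varepsilon$ by its complex conjugate throughout.)

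The Frobenius operator $F_r$ of \cite[Section 4.2]{Sch} is the diagonal map into the $r$-fold edgewise subdivision, followed by the subdivision homeomorphism $t\mapsto(t/r,\dots,t/r)$. In coordinates,
\begin{equation}\label{frobenius}
F_rx=[f_0,\dots,f_{r(k+1)-1};t_0/r,\dots,t_{r(k+1)-1}/r].
\end{equation}
So $F_rx$ has the same periodic string as $x$, with $J_i$ replaced by $\frac1rJ_i$.

\begin{lemma}\label{action}
The formula $(r,z)x=F_r(zx)$ defines a natural $M$-action on $B^{\cy}(\cC)$.
\end{lemma}

\begin{proof}
By \eqref{frobenius} we have $F_1=\id$ and $F_rF_s=F_{rs}$. It remains to check that $zF_r(x)=F_r(z^rx)$. Write $z=\varepsilon(\theta)$ with $\theta\geq0$, and represent $x$ so that $r\theta=u_j$ is a cut point. Then $\theta$ is the $j$th cut point of $F_rx$, and both sides equal
\[
[f_j,\dots,f_{j+r(k+1)-1};t_j/r,\dots,t_{j+r(k+1)-1}/r].\qedhere
\]
\end{proof}

\subsection{The unrolling map}
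For $x$ as above and $\ell>0$, choose $n$ with $u_{n+1}\geq\ell$ and put
\begin{equation}\label{omega}
\omega(x)(\ell)=[f_1,\dots,f_n;w_0,\dots,w_n]\in B(\cC),\qquad
w_i=\frac{|J_i\cap[0,\ell]|}{\ell},
\end{equation}
where $|\cdot|$ denotes length. The weights $w_i$ add up to $1$.

\begin{lemma}\label{unroll}
Formula \eqref{omega} defines a natural $N$-map $\omega\co B^{\cy}(\cC)\to P(B(\cC))$ with $\omega(x)(1)=\pi(x)$.
\end{lemma}

\begin{proof}
Increasing $n$ appends objects of weight zero, so the choice of $n$ does not matter. If $t_i=0$, then $w_j=0$ for all $j\equiv i$ modulo $k+1$. Hence a move (a) on the representative of $x$ changes \eqref{omega} by moves (a). A move (b) at $c_i$ cuts each $J_j$ with $j\equiv i$ into two intervals, and so changes \eqref{omega} by moves (b). Thus $\omega$ is well defined.

For $\ell$ less than a given integer $m$ we may take $n=m(k+1)-1$ independently of $t$, and
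\[
w_i=\bigl(\min(u_{i+1},\ell)-\min(u_i,\ell)\bigr)/\ell
\]
is continuous in $(t,\ell)$. So \eqref{omega} is continuous on each $B^{\cy}_k(\cC)\times\Delta^k\times(0,\infty)$. It is therefore continuous on $B^{\cy}(\cC)\times(0,\infty)$, since the product with $(0,\infty)$ preserves colimits.

Naturality is clear, and taking $\ell=1$ and $n=k$ gives $\pi(x)$. Finally, $\omega(F_rx)(\ell)=\omega(x)(r\ell)$, because the two strings are the same and their weights agree:
\[
\frac{|\frac1rJ_i\cap[0,\ell]|}{\ell}=\frac{|J_i\cap[0,r\ell]|}{r\ell}.\qedhere
\]
\end{proof}

\section{Groupoid-like categories}\label{loopsection}
In this section we verify the hypothesis of Lemma \ref{shapiro} for $\omega$. The Frobenius operators play no part in the verification.

\subsection{The free loop space}
We use Segal's theorem on realizations of homotopy cartesian maps \cite[Propositions 1.6 and A.1]{Se} in the form below. See \cite[Theorem 2.12]{ERW} for a proof in terms of weak homotopy equivalences.
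\begin{itemize}
\item[$(**)$] Let $p\co X_\bullet\to Y_\bullet$ be a map between simplicial spaces whose degeneracy maps are closed cofibrations. Suppose that each $p_k$ is a fibration and that each face map restricts to weak homotopy equivalences $p_k^{-1}(y)\to p_{k-1}^{-1}(d_iy)$. Then for every $y\in Y_0$ the inclusion of $p_0^{-1}(y)$ in the homotopy fibre of $|p|$ over $y$ is a weak homotopy equivalence.
\end{itemize}

\begin{proposition}[cf.\ \cite{G}, \cite{BF}]\label{loops}
If $\cC$ is groupoid-like, then
\[
\psi\co B^{\cy}(\cC)\to\Map(\bT,B(\cC)),\qquad\psi(x)(z)=\pi(zx),
\]
is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Fix an object $c$. Let $B_\bullet(\cC\downarrow c)$ be the simplicial space whose $k$-simplices $(f_0,\dots,f_k)$ consist of a string $c_0\leftarrow\dots\leftarrow c_k$ and a morphism $f_0\co c_0\to c$. Its realization is contractible, by the extra degeneracy that inserts $\id_c$. Forgetting $f_0$ gives simplicial maps
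\[
B_\bullet(\cC\downarrow c)\to B_\bullet(\cC)\qquad\text{and}\qquad B^{\cy}_\bullet(\cC)\to B_\bullet(\cC).
\]
Over the summand indexed by $c_0,\dots,c_k$ these are product projections, with fibres $\cC(c_0,c)$ and $\cC(c_0,c_k)$ respectively. A face map acts on a fibre by the identity or by composition with $f_1$ or $f_k$. Such a composition is a homotopy equivalence because $\pi_0\cC$ is a groupoid. The degeneracy maps are closed cofibrations because the identities are non-degenerate base points. So $(**)$ applies, and for both maps the inclusion of $\cC(c,c)$ in the homotopy fibre of the realization over $c$ is a weak homotopy equivalence.

Map $B(\cC\downarrow c)$ to the space of paths in $B(\cC)$ starting at $c$ by
\[
[f_0,\dots,f_k;t_0,\dots,t_k]\mapsto
\bigl(\theta\mapsto[f_0,\dots,f_k;1-\theta,\theta t_0,\dots,\theta t_k]\bigr),
\]
where the string on the right is $c\leftarrow c_0\leftarrow\dots\leftarrow c_k$. This is a map between contractible spaces, and it lies over $B(\cC)$ when paths are projected to their end points. It therefore induces a weak homotopy equivalence of homotopy fibres over $c$. In other words,
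\[
\eta\co\cC(c,c)\to\Omega_cB(\cC),\qquad\eta(f)(\theta)=[f;1-\theta,\theta],
\]
is a weak homotopy equivalence.

The map $\psi$ also lies over $B(\cC)$, by way of $\pi$ and the fibration that evaluates a loop at $1\in\bT$. For $f\in\cC(c,c)$ and $0\leq\theta\leq1$, formula \eqref{rotation} gives
\[
\varepsilon(\theta)[f;1]=\varepsilon(\theta)[f,\id_c;\theta,1-\theta]=[\id_c,f;1-\theta,\theta],
\]
so $\psi$ restricts to $\eta$ on $\cC(c,c)$. Hence $\psi$ induces a weak homotopy equivalence of homotopy fibres over every object $c$. Each path component of $B(\cC)$ contains an object, and the result follows.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
The action is given by Lemma \ref{action}. By Lemmas \ref{unroll} and \ref{length} there are natural maps
\[
B^{\cy}(\cC)^{hM}\xrightarrow{\ \alpha\,\mapsto\,\omega\circ\alpha|_{EN}\ }
P(B(\cC))^{hN}\xrightarrow{\ \rho\ }\Map(BN,B(\cC))
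\]
for every $\cC$, and $\rho$ is a weak homotopy equivalence. Their composite is the map $\Theta$ of \eqref{theta}.

Now let $\cC$ be groupoid-like. Since $\omega(x)(1)=\pi(x)$, the map $\psi$ factors as
\[
B^{\cy}(\cC)\xrightarrow{\ \omega^\sharp\ }\Map(\bT,P(B(\cC)))\to\Map(\bT,B(\cC)),
\]
where the second map evaluates at $\ell=1$ and is a homotopy equivalence. By Proposition \ref{loops}, $\omega^\sharp$ is a weak homotopy equivalence. By Lemma \ref{shapiro}, so is the map $\alpha\mapsto\omega\circ\alpha|_{EN}$, and hence so is $\Theta$. \qed

\begin{thebibliography}{99}

\bibitem{AFMR}
D. Ayala, J. Francis, A. Mazel-Gee and N. Rozenblyum, \emph{Factorization homology of enriched $\infty$-categories}, arXiv:1710.06414. (The versions differ; the example cited is the one on the unstable cyclotomic trace of an $\infty$-groupoid.)

\bibitem{AMR}
D. Ayala, A. Mazel-Gee and N. Rozenblyum, \emph{Symmetries of the cyclic nerve}, arXiv:2405.03897.

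\bibitem{Be}
A. Besser, \emph{A simple approach to geometric realization of simplicial and cyclic sets}, arXiv:math/0305254.

\bibitem{BHM}
M. B\"okstedt, W. C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic K-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--540.

\bibitem{BF}
D. Burghelea and Z. Fiedorowicz, \emph{Cyclic homology and algebraic K-theory of spaces II}, Topology \textbf{25} (1986), 303--317.

\bibitem{BFG}
D. Burghelea, Z. Fiedorowicz and W. Gajda, \emph{Power maps and epicyclic spaces}, J. Pure Appl. Algebra \textbf{96} (1994), 1--14.

\bibitem{Dr}
V. Drinfeld, \emph{On the notion of geometric realization}, Mosc. Math. J. \textbf{4} (2004), 619--626; corrected version, arXiv:math/0304064.

\bibitem{ERW}
J. Ebert and O. Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

\bibitem{G}
T. G. Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology \textbf{24} (1985), 187--215.

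\bibitem{Sch}
C. Schlichtkrull, \emph{The cyclotomic trace for symmetric ring spectra}, Geom. Topol. Monogr. \textbf{16} (2009), 545--592; numbering as in arXiv:0903.3495.

\bibitem{Se}
G. Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\end{thebibliography}

\end{document}
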